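# Almost quaternionic structures with large symmetry: the four submaximal models and the next gaps

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(M,Q)$ be a connected smooth almost quaternionic manifold of dimension $4n\ge 8$, and let $\mathfrak s=\mathfrak s(M)$ be the Lie algebra of vector fields preserving $Q$. The harmonic curvature $\kappa=(\kappa_1,\kappa_2)$ consists of the torsion and the quaternionic Weyl curvature. We call $M$ *non-flat* if $\kappa\not\equiv0$. Put
$$N=4n^2-4n .$$

**Known results.** Building on Kruglikov–The [KT], Kruglikov, Winther and Zalabová [KWZ] proved that $\dim\mathfrak s\le N+9$ for non-flat $M$. They gave one extremal example with $\kappa_1=0$ and one with $\kappa_2=0$, and noted that equality fails when both components are non-zero. Borówka and Winther [BW, §2.1] record that it is not known whether the extremal quaternionic (torsion-free) model is unique. The [T] proved uniqueness theorems for complex and split-real parabolic geometries, near points of non-zero curvature. These do not cover the quaternionic real form. I know of no earlier classification of the extremal structures, or of the symmetry dimensions below $N+9$.

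**New results.** Use coordinates $(x,z,y)\in\mathbb H\times\mathbb H^{n-2}\times\mathbb H$. For an $\mathbb H$-valued one-form $A$ in the variable $x$, put
$$\theta_A=(dx,\ dz,\ dy+A).$$
Let $Q_A$ be the structure given in this coframe by right multiplication by imaginary quaternions. Write $x=u+jv$ with $u,v\in\mathbb C$.

**Theorem A.** *Let $n\ge2$.*

1. *The four structures $(\mathbb H^n,Q_A)$ with*
$$A=u\,dv,\qquad \bar u\,d\bar v,\qquad 2uv\,d\bar v-u^2d\bar u,\qquad u^2d\bar v \tag{1}$$
*are non-flat, pairwise locally non-isomorphic, and have symmetry dimension $N+9$. The first two have $\kappa_2=0$, and the last two have $\kappa_1=0$.*
2. *Every non-flat $M$ with $\dim\mathfrak s=N+9$ admits a local isomorphism, defined on all of $M$, to one of these four. If $\dim\operatorname{Aut}(M)=N+9$, it is an isomorphism.*
3. *If $\kappa_1$ and $\kappa_2$ are both non-zero at some point, then $\dim\mathfrak s\le N+5$. Equality holds for $A=u\,dv+u^2d\bar v$.*

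Thus there are exactly two submaximal quaternionic models, which answers the question in [BW].

In §4 we construct two families of homogeneous models, one with $\kappa_1=0$ and one with $\kappa_2=0$. Each is parametrised, up to local isomorphism, by a closed interval. The endpoints are the structures (1). The other members have symmetry dimension $N+8$.

**Theorem B.** *Let $n\ge4$. A non-flat $M$ with $\dim\mathfrak s\ge N+6$ is locally isomorphic, near every point, to a single member of these two families.*

**Theorem C.** *Let $n\ge4$. An integer $d\ge4n^2-8n+20$ is the symmetry dimension of a non-flat $M$ if and only if*
$$d\in\{4n^2-8n+20\}\cup\{N,N+1,\dots,N+5\}\cup\{N+7,N+8,N+9\}.$$
*For simply connected $M$ the same holds with $N+7$ removed.*

The threshold in Theorem B is sharp by Theorem A(3). The restriction $n\geq4$ in Theorem B is also necessary (see §8).

The use of curvature annihilators and of degeneration to extremal vectors comes from [KT, KWZ]. The use of a semisimple isotropy element to prove uniqueness is in the spirit of [T].

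## 2. Preliminaries

Let $V=\mathbb H^n$ be a right $\mathbb H$-module. The symbols $\operatorname{Hom}$, $\mathfrak{gl}$, $\mathfrak{sl}$ refer to $\mathbb H$-linear maps. The splitting $\mathbb H^{n+1}=e_0\mathbb H\oplus V$ grades $\mathfrak g=\mathfrak{sl}(n+1,\mathbb H)$:
$$\mathfrak g_{-1}=V,\qquad \mathfrak g_0=\mathfrak{gl}(V)\oplus\mathfrak q,\qquad \mathfrak g_1=\operatorname{Hom}(V,e_0\mathbb H).$$
Here $\mathfrak q\cong\mathfrak{sp}(1)$ acts on $V$ by right multiplications, and $G_0=GL(n,\mathbb H)Sp(1)$.

The structure $Q$ determines a normal Cartan connection $\omega$ on a principal $P$-bundle $\mathcal G\to M$, where $P\subset PGL(n+1,\mathbb H)$ stabilises $e_0\mathbb H$. Symmetries lift to $\mathcal G$. We write $\hat p$ for a point of $\mathcal G$ over $p$, and $\mathfrak s_p$ for the symmetries vanishing at $p$. We give $\mathfrak s$ the negative of the usual bracket.

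The next three facts are standard [ČS, §§1.5, 3.1, 4.1.8].

**(F1)** The curvature $\kappa$ vanishes on an open set exactly when that set is locally isomorphic to flat $\mathbb H^n$. Write $V\otimes\mathbb C=E\otimes H$, with $E=\mathbb C^{2n}$ and $H=\mathbb C^2$. Then $\kappa_r$ takes values in the irreducible $G_0$-module $\mathbb V_r$, where
$$\mathbb V_1\otimes\mathbb C=S^3H\otimes(\Lambda^2E^*\otimes E)_0,\qquad \mathbb V_2\otimes\mathbb C=(S^3E^*\otimes E)_0 .$$
The subscript $0$ means trace-free.

**(F2)** Each map $\omega_{\hat p}:\mathfrak s\to\mathfrak g$ is injective, and $\omega_{\hat p}[\xi,\eta]=[\omega_{\hat p}\xi,\omega_{\hat p}\eta]$ for $\xi\in\mathfrak s_p$. Moving $\hat p$ by the time-$t$ flow of $\xi\in\mathfrak s$ replaces $\omega_{\hat p}$ by $\omega_{\hat p}\circ e^{-t\operatorname{ad}\xi}$.

**(F3)** The section $\sigma(X)=\mathrm{Fl}_1^{\omega^{-1}X}(\hat p)$, $X\in V$, defines normal coordinates and an adapted coframe $\theta=\sigma^*\omega_{-1}$, equal to the identity at $0$. If $\omega_{\hat p}\xi=B\in\mathfrak g_0$, the flow of $\xi$ sends $\sigma(X)$ to $\sigma(e^{tB}X)e^{tB}$. So $\xi$ is the linear field $B$, and $L_\xi\theta=B\theta$.

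We also use three published results.

**(F4)** [MN, Theorem 4.4] If a non-zero symmetry vanishes at $p$ with zero linear part, then $M$ is flat near $p$.

Hence, when $\kappa(p)\ne0$, a frame identifies $\mathfrak s_p$ with a subalgebra of the annihilator $\operatorname{ann}\kappa(p)\subset\mathfrak g_0$.

**(F5)** [Ma] For $m\ge2$, proper subalgebras of the compact algebra $\mathfrak{sp}(m)$ have codimension at least $4(m-1)$.

The same bound follows for $\mathfrak{sl}(m,\mathbb H)$. The conjugates of $\mathfrak{sp}(m)$ span this simple algebra, so a proper subalgebra meets one of them in a proper subalgebra.

**(F6)** [CG, §4.4] A connected Lie subgroup of $SO_0(5,1)$ fixes a point of hyperbolic $5$-space, fixes a point of its boundary $S^4$, or contains a conjugate of the standard $SO_0(2,1)$.

## 3. Extremal curvature tensors

Write $V=V_x\oplus V_z\oplus V_y$ according to the coordinates, and put $D=V_z\oplus V_y$. Then
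$$\mathfrak g_0=\mathfrak h_-\oplus\mathfrak{gl}(V_z)\oplus\mathfrak e\oplus\mathfrak h_+,$$
where
$$\mathfrak h_+=\operatorname{Hom}(V_x,D)\oplus\operatorname{Hom}(V_z,V_y),\qquad \mathfrak e=\mathfrak{gl}(V_x)\oplus\mathfrak{gl}(V_y)\oplus\mathfrak q,$$
and $\mathfrak h_-$ is the transpose of $\mathfrak h_+$. The simple ideals of $\mathfrak e$ are $\mathfrak{sp}(1)_x$, $\mathfrak{sp}(1)_y$ and $\mathfrak q$.

For $r=1,2$, let $h_r\in\mathfrak{gl}(V)$ act on $V_x,V_z,V_y$ by $1,\sqrt2,r+1$. The positive and negative eigenspaces of $\operatorname{ad}h_r$ in $\mathfrak g_0$ sum to $\mathfrak h_+$ and $\mathfrak h_-$. The elements $h_1$ and $h_2$ have the same top eigenspace $U_r\subset\mathbb V_r$. It has real dimension $8$, and
$$U_1\otimes\mathbb C=S^3H\otimes\Lambda^2E_x^*\otimes E_y,\qquad U_2\otimes\mathbb C=S^3E_x^*\otimes E_y .$$
Note that $h_rU_r=0$. By highest weight theory, $U=U_1\oplus U_2$ is the space of $\mathfrak h_+$-invariants in $\mathbb V_1\oplus\mathbb V_2$.

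One simple ideal of $\mathfrak e$ acts trivially on $U_r$: it is $\mathfrak{sp}(1)_x$ for $r=1$ and $\mathfrak q$ for $r=2$. The other two act by the real form of $S^3\mathbb C^2\otimes\mathbb C^2$. For $\phi\in U_r$, let $\mathfrak c_\phi$ be its annihilator in the sum of these two ideals. For $\phi\in U$, let $\mathfrak e_\phi$ be its annihilator in $\mathfrak e$.

**Lemma 1.** *Let $0\ne\phi=\phi_1+\phi_2\in U$.*

(a) *We have $\operatorname{ann}\phi=\mathfrak{gl}(V_z)\oplus\mathfrak e_\phi\oplus\mathfrak h_+$, so $4n+\dim\operatorname{ann}\phi=N+4+\dim\mathfrak e_\phi$.*

(b) *If $\phi\in U_r$, then $\mathfrak e_\phi=\mathbb R\oplus\mathfrak{sp}(1)\oplus\mathfrak c_\phi$ and $\dim\mathfrak c_\phi\le1$. The $G_0$-equivalence classes in $U_r\setminus0$ form a closed interval, and $\mathfrak c_\phi\neq0$ exactly at its two endpoints.*

(c) *If $\phi_1\neq0$ and $\phi_2\ne0$, then $\dim\mathfrak e_\phi\le\dim\mathfrak c_{\phi_1}\le1$.*

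(d) *The algebra $\mathfrak e_\phi$ acts faithfully on $V/D$, as a subalgebra of a copy of $\mathbb R\oplus\mathfrak u(2)\subset\mathfrak{co}(4)$.*

*Proof.* Take $0\ne\phi\in U_r$. The smallest subspaces of $E^*$ and $E$ needed to write this tensor are invariant under the quaternionic structure, because $\phi$ is real. They are therefore $E_x^*$ and $E_y$. So $\phi$ determines the flag $V_y\subset D$, which gives (a). It also shows that $G_0$-equivalence in $U_r$ is equivalence under $\mathbb R_+\times Sp(1)^2$.

The centre of $\mathfrak e$ acts on $U_r$ by real scalars, and the simple ideals act with imaginary eigenvalues. This gives the decomposition in (b), with $\mathbb R$ spanned by the $\mathfrak e$-component of $h_r$.

A non-zero element of either factor of $\mathfrak{sp}(1)^2$ acts invertibly on $S^3\mathbb C^2\otimes\mathbb C^2$. Thus $\mathfrak c_\phi$ projects injectively to both factors. It is not a diagonal $\mathfrak{sp}(1)$, since $S^4\mathbb C^2\oplus S^2\mathbb C^2$ has no invariants. Hence $\dim\mathfrak c_\phi\le1$.

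If $\mathfrak c_\phi\ne0$, conjugate it into a maximal torus. The weights are $(\pm1,\pm1)$ and $(\pm3,\pm1)$, so $\phi$ lies in one real weight plane. The torus is transitive on the rays of each plane, and the Weyl group leaves two classes of planes. They are distinguished by the *slope* of $\mathfrak c_\phi$: the ratio, $1$ or $3$, of the norm of its $\mathfrak{sp}(1)_y$-component to that of its other component.

So $Sp(1)^2$ acts on $S^7$ with cohomogeneity one and exactly two singular orbits. The orbit space is therefore a closed interval with these orbits as endpoints.

In (c), the central component must be a multiple of those of both $h_1$ and $h_2$, so it vanishes. The projection $\mathfrak e_\phi\to\mathfrak c_{\phi_1}$ is injective, since non-zero elements of $\mathfrak{sp}(1)_x$ act invertibly on $U_2$. Part (d) follows from (b), since non-zero elements of $\mathfrak{gl}(V_y)$ act invertibly on $U$. ∎

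**Leading terms.** Fix $h=h_r$. The *leading term* of a vector is its non-zero $h$-eigencomponent of largest eigenvalue. For a subalgebra $\mathfrak k\subset\mathfrak g_0$, the leading terms span an $\operatorname{ad}h$-invariant subalgebra $\operatorname{gr}\mathfrak k$ of the same dimension. It does not change when $\mathfrak k$ is conjugated by $\exp\mathfrak h_-$. If $\mathfrak k$ annihilates a vector, then $\operatorname{gr}\mathfrak k$ annihilates its leading term.

Suppose $\kappa(o)\ne0$. By irreducibility and connectedness of $G_0$, each non-zero $\kappa_r(o)$ has a non-zero component $\phi_r\in U_r$ in a dense open set of frames. Choose such a frame, and put $\phi_r=0$ if $\kappa_r(o)=0$. With $\phi=\phi_1+\phi_2$ we get
$$\operatorname{gr}\mathfrak s_o\subset\operatorname{ann}\phi,\qquad \dim\mathfrak s\le N+4+\dim\mathfrak e_\phi. \tag{2}$$
This recovers the bound $N+9$ and proves the inequality in Theorem A(3).

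## 4. The structures $Q_A$

Put $w=(z,y)$. Every $Q_A$ is preserved by the algebra
$$\mathfrak r=\{(Cz+ax+b)\partial_w:\ C\in\operatorname{Hom}(V_z,D),\ a,b\in D\},\qquad\dim\mathfrak r=N.$$
Indeed, the Lie derivative of $\theta_A$ along such a field is the $D$-valued form $C\,dz+a\,dx$. Let $\mathfrak a\subset\mathfrak r$ be given by $C=0$.

At every point, the isotropy of $\mathfrak r$ is $\mathfrak{gl}(V_z)\oplus\mathfrak h_+$. So in the coframe $\theta_A$, the harmonic curvature is a $U$-valued function of $x$. Denote it by $K(A)=K_1(A)+K_2(A)$.

**Lemma 2.**

(a) *$K_r$ is a linear, $\mathfrak e$-equivariant differential operator with constant coefficients, homogeneous of order $r$.*

(b) *$K(A)=0$ if and only if locally $A=df+g\,dx$, with $\mathbb H$-valued functions $f,g$ of $x$.*

(c) *Every constant $\phi\in U_r$ equals $K(A)$ for some $A$ whose coefficients are homogeneous polynomials of degree $r$.*

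*Proof.* (a) The value of $K(A)$ is a smooth function of a finite jet of $A$. By naturality, if $F^*\theta_{A'}=g\,\theta_A$ with $g$ valued in $G_0$, then $K(A')\circ F=g\cdot K(A)$. The map $y\mapsto ty$ gives $K(tA)=tK(A)$, and differentiating at $t=0$ gives linearity. Translations of $x$, dilations of $x$, and the linear maps in $\exp\mathfrak e$ give the other assertions.

(b) Adding $g\,dx$ does not change $Q_A$, and $df$ is absorbed by $y\mapsto y+f$. Conversely, suppose $Q_A$ is flat. Then through each point there is a four-dimensional submanifold with $Q_A$-invariant tangent spaces, transverse to $\ker dx$. It is locally a graph over $x$, with $y=-f(x)$ say. Invariance of its tangent spaces gives $-df+A=g\,dx$.

(c) If $A$ in (b) is a homogeneous polynomial form, Taylor expansion lets us take $f,g$ to be homogeneous polynomials.

Forms with linear coefficients make up a space of dimension $64$. On it, $\ker K$ has dimension at most $40+16$, so the image is all of $U_1$.

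Forms with quadratic coefficients make up a space of dimension $160$. On it, $\ker K$ has dimension at most $80+40$. The target consists of linear $U_1$-valued functions and constants in $U_2$, and has dimension $32+8$. So $K$ is onto. ∎

**The models.** For $0\ne\phi\in U$, choose $A=A_1+A_2$ with $K(A_r)=\phi_r$ as in (c), taking $A_r=0$ if $\phi_r=0$. Put $M_\phi=(\mathbb H^n,Q_A)$. By (b), any $Q_{A'}$ with $K(A')\equiv\phi$ is locally identified with $M_\phi$ by a map $y\mapsto y+f(x)$.

The variation of $A$ under a translation of $x$, or under $Y\in\mathfrak e_\phi$, lies in $\ker K$. Hence $M_\phi$ has, besides $\mathfrak r$, symmetries
$$\tau_b=b\,\partial_x+f_b(x)\partial_y\quad(b\in\mathbb H),\qquad Y+f_Y(x)\partial_y\quad(Y\in\mathfrak e_\phi),$$
with polynomial $f_b,f_Y$. All linear combinations of these fields are complete, and $M_\phi$ is homogeneous. By Lemma 1(a) there are no further symmetries, even on a connected open subset. Thus
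$$\dim\mathfrak s(M_\phi)=N+4+\dim\mathfrak e_\phi. \tag{3}$$

The two families of the introduction are the $M_\phi$ with $\phi\in U_1\setminus0$ or $\phi\in U_2\setminus0$. By Lemmas 1 and 2, two members are locally isomorphic exactly when their tensors are $G_0$-equivalent.

For $\phi\in U_r$, the linear field $h_r$ is a symmetry, and we take $f_b,f_Y$ homogeneous of degrees $r,r+1$. Let $\mathfrak n$ be the span of $\mathfrak a$, the $\tau_b$, and the fields $(\mu z)\partial_y$ with $\mu\in\operatorname{Hom}(V_z,V_y)$. The eigenvalues of $\operatorname{ad}h_r$ on $\mathfrak s(M_\phi)$ are non-negative, and $\mathfrak n$ is the sum of the positive eigenspaces. So $\mathfrak n$ is an ideal, of dimension $4n+\dim\mathfrak h_+$.

**Proof of Theorem A(1) and of sharpness in A(3).** For $g=g_1+jg_2$ we have
$$g\,dx=(g_1du-\bar g_2dv)+j(g_2du+\bar g_1dv).$$
If a complex-valued $A$ satisfies $dA=d(g\,dx)$, then $g_2du+\bar g_1dv$ is closed. It is therefore locally $dF$ with $F$ holomorphic. So for complex-valued $A$, the equation $K(A)=0$ holds exactly when locally
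$$dA=d(\overline{F_v}\,du-\overline{F_u}\,dv)$$
with $F$ holomorphic. Such two-forms are combinations of
$$du\wedge d\bar v,\qquad dv\wedge d\bar u,\qquad du\wedge d\bar u-dv\wedge d\bar v \tag{4}$$
with antiholomorphic coefficients, and all constant coefficients occur.

The differentials of the forms (1) are
$$du\wedge dv,\quad d\bar u\wedge d\bar v,\quad 2v\,du\wedge d\bar v-2u(du\wedge d\bar u-dv\wedge d\bar v),\quad 2u\,du\wedge d\bar v .$$
So all four structures are non-flat. For the first two, $K(A)$ is a constant in $U_1$.

The operator $K_1$ has order one and kills closed forms, so its value at a point depends only on $dA$ there. The last two differentials lie pointwise in the span of (4). For them, $K_1(A)=0$ and $K(A)$ is a constant in $U_2$.

The map
$$(x,z,y)\mapsto(e^{is}xe^{-it},\ ze^{-it},\ e^{i\rho}ye^{-it})$$
multiplies $u$ by $e^{i(s-t)}$ and $v$ by $e^{-i(s+t)}$. It preserves $Q_A$ if it pulls $A$ back to $e^{i(\rho-t)}A$. In the four cases this holds when
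$$\rho=-t,\qquad\rho=3t,\qquad\rho=s,\qquad\rho=3s,$$
respectively. So $\mathfrak c_\phi\ne0$, with slopes $1,3,1,3$. These are the four endpoints, and (3) proves A(1).

For $A=u\,dv+u^2d\bar v$, both components of $K(A)$ are non-zero constants. The circle $\rho=-t=3s$ gives $\dim\mathfrak e_\phi=1$, so the symmetry dimension is $N+5$. ∎

## 5. Recognising the models

**Proposition 3 (continuation).** *Let $0\neq\phi\in U_r$. Suppose a connected open subset of $M$ is identified with an open subset of $M_\phi$, in such a way that $\mathfrak n\subset\mathfrak s$. Then $M$ has an atlas of local isomorphisms to $M_\phi$ whose transition maps are translations of $y$. If $\Lambda\subset V_y$ is the holonomy group of this atlas, then $\mathfrak r\subset\mathfrak s$ and*
$$\dim\mathfrak s=N+4+\dim\{Y\in\mathfrak e_\phi:Y\Lambda=0\}. \tag{5}$$

*Proof.* By homogeneity we may assume the chart contains the origin $o$. Since $\operatorname{ad}h_r$ is invertible on $\mathfrak g_1$, we can choose $\hat o$ so that $\omega_{\hat o}$ sends the local symmetry $h_r$ to $h_r\in\mathfrak g_0$. By (F2), it maps $\mathfrak n$ into the sum of the positive eigenspaces in $\mathfrak g$, which is $\mathfrak g_{-1}\oplus\mathfrak h_+$. The dimensions agree, so $\mathfrak g_{-1}\subset\omega_{\hat o}(\mathfrak s)$.

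Consider the set of $\hat p\in\mathcal G$ such that
$$\omega_{\hat p}(\mathfrak s)\supset\operatorname{Hom}(\mathbb H^{n+1}/\Pi,\Pi)\quad\text{for some quaternionic hyperplane }\Pi. \tag{6}$$
It contains $\hat o$, and it is invariant under $P$ and under the flows of $\mathfrak s$. It is closed, because $\omega_{\hat p}(\mathfrak s)$ varies continuously in a Grassmannian and the space of hyperplanes is compact.

Let $O$ be the orbit of $o$ under the local flows of $\mathfrak s$. It is open, and $\kappa\ne0$ on it. Let $p\in\overline O$, so that (6) holds over $p$. If $e_0\in\Pi$, then $\omega_{\hat p}(\mathfrak s)$ contains $\operatorname{Hom}(\mathbb H^{n+1}/\Pi,e_0\mathbb H)\subset\mathfrak g_1$. By (F4), $M$ would be flat near $p$, which is impossible. So $e_0\notin\Pi$, and (6) shows that $\mathfrak s$ is transitive at $p$. Hence $p\in O$, and $O=M$.

Transporting the chart by flows gives an atlas in which all charts induce the same inclusion $\mathfrak s\subset\mathfrak s(M_\phi)$. A transition map then preserves each field of $\mathfrak n$. Preserving all $b\,\partial_w$ and $bx\,\partial_w$ forces it to be locally $(x,w)\mapsto(x,w+f(x))$. Preserving the $\tau_b$ makes $f$ constant. Preserving the $(\mu z)\partial_y$ gives $f\in V_y$.

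So $\mathfrak s$ consists exactly of the $\Lambda$-invariant fields of $\mathfrak s(M_\phi)$. The list of fields in §4 gives $\mathfrak r\subset\mathfrak s$ and (5). ∎

**Lemma 4.** *Suppose $\kappa_r(o)\ne0$, $\mathfrak s$ is transitive at $o$, and $\operatorname{gr}\mathfrak s_o\supset\mathbb Rh_r\oplus\mathfrak h_+$. Then the hypothesis of Proposition 3 holds.*

*Proof.* The isotropy contains an element of $h_r+\mathfrak h_-$. This is conjugate to $h_r$ under $\exp\mathfrak h_-$, since $\operatorname{ad}h_r$ has only negative eigenvalues on $\mathfrak h_-$. So we may assume $h_r\in\mathfrak s_o$, and then $\mathfrak s_o=\operatorname{gr}\mathfrak s_o$.

Choose $\hat o$ as in the previous proof. By (F3), normal coordinates give an adapted coframe with $L_{h_r}\theta=h_r\theta$. Its components are smooth and weighted homogeneous for the positive weights $1,\sqrt2,r+1$, so they are polynomial. Comparing weights gives $\theta=(dx,dz,dy+A)$, where $A$ involves only $x$ and has coefficients of degree $r$.

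If $r=1$, then $K(A)$ is a constant in $U_1$. If $r=2$, then $K_2(A)$ is constant. Also $K_1(A)$ vanishes at $o$, and hence identically by transitivity. In both cases we have a chart into some $M_\phi$ with $\phi\in U_r\setminus0$.

The positive eigenspaces of $\operatorname{ad}h_r$ in $\mathfrak s$ have total dimension $4n+\dim\mathfrak h_+$. Hence $\mathfrak n\subset\mathfrak s$. ∎

**Proof of Theorem A(2).** Take $o$ with $\kappa(o)\ne0$. Equality $\dim\mathfrak s=N+9$ in (2) forces transitivity at $o$ and $\operatorname{gr}\mathfrak s_o=\operatorname{ann}\phi$, with $\phi$ in a single $U_r$. So Lemma 4 and Proposition 3 apply. By (5), the model is an endpoint and $\Lambda=0$. The charts therefore patch to a local isomorphism defined on $M$.

If $\dim\operatorname{Aut}(M)=N+9$, all symmetries are complete. The map is then an equivariant local diffeomorphism of homogeneous spaces, hence a covering of $\mathbb H^n$, hence an isomorphism. ∎

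## 6. Normal forms

In §§6 and 7 we assume that $M$ is non-flat and
$$n\ge4,\qquad\dim\mathfrak s\ge4n^2-8n+21. \tag{7}$$
For $n\geq 4$, the second inequality holds whenever $\dim\mathfrak s\ge N+6$.

Put $m=n-2$. Let $\mathfrak r'\subset\mathfrak r$ consist of the fields whose $\mathfrak{gl}(V_z)$-part lies in $\mathfrak{sl}(V_z)$, so $\dim\mathfrak r'=N-1$.

Let $o$ be a point with $\kappa(o)\neq0$. Call it *split* if $\mathfrak s_o\supset\mathfrak{sl}(D)$ in some frame. Call it *null* if $\mathfrak s_o\supset\mathfrak{sl}(V_z)\oplus\mathfrak h_+$ in some frame.

At a null point $\kappa(o)\in U$, so Lemma 1 applies. At a split point,
$$\mathfrak s_o\subset\mathfrak{gl}(D)\oplus\mathfrak{gl}(V_x)\oplus\mathfrak q. \tag{8}$$
Otherwise $\mathfrak s_o$ would contain a whole off-diagonal block and have dimension at least $N-1$, whereas (2) gives $\dim\mathfrak s_o\le N+9-4n$. In both cases $\mathfrak s_o$ preserves $D$.

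**Lemma 5.** *Every point $o$ with $\kappa(o)\ne0$ is split or null, and the tangent space to its orbit contains $D$.*

*Proof.* Choose $r$ with $\kappa_r(o)\ne0$ and a frame as in (2). By (7), the codimension of $\operatorname{gr}\mathfrak s_o$ in $\operatorname{ann}\phi_r$ is at most $4n-12=4(m-1)$. Equality requires transitivity at $o$. Put $\mathfrak l=\mathfrak{sl}(V_z)$ and $\mathfrak k=\mathfrak l\cap\operatorname{gr}\mathfrak s_o$.

Suppose $\mathfrak k\ne\mathfrak l$. By (F5), equality holds, $\mathfrak l+\operatorname{gr}\mathfrak s_o=\operatorname{ann}\phi_r$, and $\mathfrak k$ is maximal in $\mathfrak l$. Being graded, $\operatorname{gr}\mathfrak s_o$ contains $\mathfrak h_+$. It also contains $h_r+X$ for some $X\in\mathfrak l$. Then $X$ normalises $\mathfrak k$, so $X\in\mathfrak k$ by maximality and simplicity. Lemma 4 and Proposition 3 now give $\mathfrak r\subset\mathfrak s$, so $o$ is null.

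Suppose $\mathfrak k=\mathfrak l$. Then $\mathfrak s_o\cap(\mathfrak l\oplus\mathfrak h_-)$ maps onto $\mathfrak l$. By the Levi–Malcev theorem, we may conjugate by $\exp\mathfrak h_-$ so that $\mathfrak l\subset\mathfrak s_o$.

The standard $\mathfrak l$-module and its dual each occur once in $\operatorname{ann}\phi_r$. Their dimension $4m$ exceeds the codimension above. So each occurs once in $\operatorname{gr}\mathfrak s_o$, and hence once in $\mathfrak s_o$. With $V'=V_x\oplus V_y$, these two submodules have the form
$$\operatorname{Hom}(V'/\ell,V_z),\qquad\operatorname{Hom}(V_z,\ell') \tag{9}$$
for quaternionic lines $\ell,\ell'\subset V'$. If $\ell=\ell'$, they generate a conjugate of $\mathfrak h_+$, and $o$ is null. If $\ell\ne\ell'$, they generate $\mathfrak{sl}(V_z\oplus\ell')$, and $o$ is split.

Finally, by (2) and (7) the orbit has dimension at least $12>\dim V'$. Its tangent space is $\mathfrak s_o$-invariant, so it contains $V_z$ and then $D$. ∎

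**Lemma 6.** *Let $\mathfrak l\subset\mathfrak s_o$ be a copy of $\mathfrak{sl}(\nu,\mathbb H)$, $\nu\ge2$, acting on $T_oM=\mathbb H^{n-\nu}\oplus\mathbb H^\nu$ as the standard block. Let $\mathfrak t\subset\mathfrak s$ be a standard $\mathfrak l$-submodule that does not vanish at $o$.*

*Then near $o$, $M$ is a product $M'\times\mathbb H^\nu$ of an almost hypercomplex manifold and flat space. On the second factor, with coordinate $\zeta$, the algebra $\mathfrak l$ acts linearly and $\mathfrak t$ by translations. In particular, the Euler field $\zeta\partial_\zeta$ is a local symmetry.*

*Every standard submodule of $\mathfrak s$ has the form $\{af\,\partial_\zeta:a\in\mathbb H^\nu\}$, where $f:M'\to\mathbb H$ has $\mathbb H$-linear differential.*

*Proof.* By Levi–Malcev, choose $\hat o$ with $\omega_{\hat o}(\mathfrak l)\subset\mathfrak g_0$. By (F3), $\mathfrak l$ acts linearly in normal coordinates. Its zero set $M'$ is a submanifold tangent to $\mathbb H^{n-\nu}$.

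The $\mathfrak l$-module $\mathfrak g$, and hence $\mathfrak s$, has only trivial, standard, dual and adjoint constituents. After complexification, none of these is $S^2\mathbb C^{2\nu}$ or $\Lambda^2\mathbb C^{2\nu}$. So the sum of all standard submodules of $\mathfrak s$ is abelian. Flowing out from $M'$ along $\mathfrak t$ gives the required coordinates.

Along $M'$, the algebra $\mathfrak l$ centralises $Q$. So $Q$ preserves both factors and acts on $\mathbb H^\nu$ by right multiplications. This singles out an almost hypercomplex structure on $M'$. Invariance under $\mathfrak t$ gives the product structure.

The fields of any standard submodule commute with $\mathfrak t$. Their values along $M'$ are $\mathfrak l$-equivariant, so they have the form $af\,\partial_\zeta$. Their flows preserve $Q$ and act trivially on vectors tangent to $\mathbb H^\nu$. They therefore preserve each complex structure, which means that $df$ is $\mathbb H$-linear. ∎

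Near a split point, Lemmas 5 and 6 give a product $M'\times\mathbb H^{n-1}$, with
$$\mathfrak s\supset\mathfrak{sl}(n-1,\mathbb H)\ltimes\mathbb H^{n-1}.$$
This subalgebra has dimension $N-1$.

**Lemma 7.** *Every non-empty open set of non-split points with $\kappa\ne0$ contains a chart in which $Q=Q_A$ and $\mathfrak r'\subset\mathfrak s$.*

*Proof.* Take $o$ in the set. It is null, so $\mathfrak s_o$ contains
$$\mathfrak l=\mathfrak{sl}(V_z),\quad\mathfrak t=\operatorname{Hom}(V_x,V_z),\quad\mathfrak d=\operatorname{Hom}(V_z,V_y),\quad\mathfrak t'=[\mathfrak d,\mathfrak t]=\operatorname{Hom}(V_x,V_y).$$
By Lemmas 1 and 5, $\mathfrak s$ contains the standard $\mathfrak l$-module twice and its dual once. The fields of $\mathfrak d$ vanish on the zero set $M'$ of $\mathfrak l$ near $o$, because the tangent spaces there contain no dual module.

Move slightly from $o$ along a curve in $M'$ with non-zero initial velocity in $V_x$. The linear parts of the fields at $o$ show that we reach a point $p$ where evaluation is injective on $\mathfrak t\oplus\mathfrak t'$. Apply Lemma 6 at $p$, and call the flat coordinate $z$.

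The fields $Y_b$, $b\in\mathfrak t'\cong\mathbb H$, commute with each other and with $\mathfrak l$ and $\mathfrak t$. So they are fields on $M'$ preserving its almost hypercomplex structure.

For $\mu\in\mathfrak d$ we have $Y_{\mu a}=[\mu,a\partial_z]$. At a point of $M'$, this is the image of $a\partial_z$ under the linear part of $\mu$. That linear part is $\mathbb H$-linear, since its $\mathfrak q$-component vanishes by $\mathfrak l$-equivariance. Thus $b\mapsto Y_b$ is pointwise $\mathbb H$-linear. The $Y_b$ span a quaternionic line $\ell'$, and $\mathfrak d$ acts as $\operatorname{Hom}(\mathbb H^m,\ell')$.

Write a second standard submodule as $\{ax\,\partial_z\}$, with $x:M'\to\mathbb H$. At $p'\in M'$, the non-zero symmetries $a(x-x(p'))\partial_z$ vanish. By (F4), $dx\ne0$ there, so $\ell=\ker dx$ is a quaternionic line in $T_{p'}M'$. We are in the situation (9). Since $p'$ is not split, $\ell=\ell'$.

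Hence there are coordinates $(x,y)$ on $M'$ with $Y_b=b\,\partial_y$. Along $y=0$, choose an $\mathbb H$-linear one-form on $M'$ taking $Y_b$ to $b$, and extend it by the flows of the $Y_b$. It has the form $dy+A$. So $Q=Q_A$.

By Lemma 1, the full symmetry algebra of this chart contains the standard module at most twice and its dual at most once. These isotypic components are therefore the same in $\mathfrak s$ and in $\mathfrak r$. Together with $\mathfrak l$, they generate $\mathfrak r'$. ∎

**Proposition 8.** *Under (7), $\dim\mathfrak s\ge N$.*

*Proof.* The charts just found cover a dense subset of $\{\kappa\ne0\}$, and they give $\dim\mathfrak s\ge N-1$. Suppose equality holds. Then in each chart $\mathfrak s$ equals $\mathfrak{sl}(n-1,\mathbb H)\ltimes\mathbb H^{n-1}$ or $\mathfrak r'$. We show that the missing Euler field extends to all of $M$.

Fix a Levi subalgebra $\mathfrak l\cong\mathfrak{sl}(\nu,\mathbb H)$ of $\mathfrak s$, with Killing-dual bases $X_a,X^a$. Let $\Gamma:\mathcal G\to\mathfrak g$ be the projection, along real scalar matrices, of the matrix
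$$\sum_a\omega(X_a)\,\omega(X^a).$$
The function $\Gamma$ is smooth and $P$-equivariant, so $\omega^{-1}\Gamma$ projects to a vector field $\gamma$ on $M$. In a flat chart, symmetries correspond exactly to the functions $g\mapsto\operatorname{Ad}(g^{-1})X$. The function $\Gamma$ has this form, so $\gamma$ is a symmetry there.

Now take one of the curved charts. Extend it along its $\mathbb H^{n-1}$-directions, so that the fields of $\mathfrak s$ become complete. By Malcev's theorem, we may then assume that $\mathfrak l$ is the standard linear algebra on a product $M'\times\mathbb H^\nu$. Let $\epsilon$ be the Euler field and $\mathfrak t$ the translations.

Over $p\in M'\times0$, choose $\hat p$ so that $\omega_{\hat p}(\mathfrak l)$ is the standard block. Let $\pi\in\mathfrak g$ be the trace-free part of the projector onto $\mathbb H^\nu$. Then $\Gamma(\hat p)=c\pi$, where $c\ne0$ is the Casimir eigenvalue. Also $\omega_{\hat p}\epsilon=\pi+\beta$ with $\beta\in\mathfrak g_1$.

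For $0\ne t\in\mathfrak t$, the vector $\omega_{\hat p}t$ lies in a standard submodule, so $\operatorname{ad}\pi$ fixes it. By (F2), so does $\operatorname{ad}(\pi+\beta)$. Thus $\beta$ commutes with the non-zero $\mathfrak g_{-1}$-component of $\omega_{\hat p}t$, which forces $\beta=0$.

So $\Gamma=c\,\omega(\epsilon)$ at $\hat p$. The map $\omega_{\hat p}$ is a homomorphism on $(\mathfrak l\oplus\mathbb R\epsilon)\ltimes\mathfrak t$, since $\omega_{\hat p}(\mathfrak t)$ is abelian. By (F2), flowing along $\mathfrak t$ conjugates this homomorphism. Hence $\gamma=c\epsilon$ throughout the chart.

Thus $\gamma$ preserves $Q$ on a dense set, and hence everywhere. But $\epsilon$ does not belong to $\mathfrak s$ in these charts. This is a contradiction. ∎

## 7. Proof of Theorem B

Assume $\dim\mathfrak s\ge N+6$. We use the following observation twice.

**(∗)** *If a subalgebra $\mathfrak i\subset\mathbb R\oplus\mathfrak u(2)$ preserves $W\subset\mathbb R^4$, and $\dim\mathfrak i+\dim W\ge6$, then $W=\mathbb R^4$.*

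Indeed, $W\ne0$, so the claim is clear if $\mathfrak i\supset\mathfrak{su}(2)$. Otherwise $\mathfrak i$ is abelian of dimension at most $3$. If its dimension is $3$, it contains a complex structure, so $\dim W$ is even and at least $3$. The remaining case is immediate.

**Step 1: there are no split points.** Suppose $o$ is split, and replace $M$ by a product neighbourhood. Then the Euler field belongs to $\mathfrak s$. By (8),
$$\mathfrak s_o=\mathfrak{gl}(D)\oplus\mathfrak i,\qquad \mathfrak i\subset\mathfrak{gl}(V_x)\oplus\mathfrak q.$$
The tangent space to the orbit is $D\oplus W$, with $\dim\mathfrak i+\dim W\ge6$. In particular $\dim\mathfrak i\ge2$.

The $\mathfrak{sl}(D)$-invariant tensors in (F1) are built from $H$, $E_x$, $E_x^*$ and the identity of the complementary summand of $E$. Removing traces, the spaces of invariants in $\mathbb V_1\otimes\mathbb C$ and $\mathbb V_2\otimes\mathbb C$ are isomorphic to
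$$S^3H\otimes E_x^*\qquad\text{and}\qquad S^3E_x^*\otimes E_x .$$
The centre of $\mathfrak{gl}(V_x)$ acts on each by a non-zero real character. So $\mathfrak i\subset\mathfrak{sp}(1)_x\oplus\mathfrak q$.

If $\kappa_1(o)\ne0$, the proof of Lemma 1(b) gives $\dim\mathfrak i\le1$, which is false. So $\kappa_2(o)\ne0$. The second module has no $\mathfrak{sp}(1)_x$-invariants, so $\mathfrak i\subset\mathbb RJ\oplus\mathfrak q$ for some $0\neq J\in\mathfrak{sp}(1)_x$. By (∗), $\mathfrak s$ is transitive at $o$. Since $\dim\mathfrak i\ge2$, it contains a complex structure $I\in\mathfrak q$.

The automorphism $\exp(\pi\operatorname{ad}I)$ is $1$ on $\mathfrak s_o$ and $-1$ on $\mathfrak s/\mathfrak s_o$. Hence $\mathfrak s=\mathfrak s_o\oplus V$ as an $\mathfrak s_o$-module, with $[V,V]\subset\mathfrak s_o$. The eigenvalues of the Euler field give $[D,V]=0$. By the Jacobi identity, $[V_x,V_x]$ annihilates $D$. So $[a,b]=\beta(a,b)J$ on $V_x$, for a real two-form $\beta$.

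The Jacobi identity on $V_x$ now reads
$$\beta(a,b)c+\beta(b,c)a+\beta(c,a)b=0,$$
so $\beta=0$. Thus $V$ is a transitive abelian algebra of symmetries, and $Q$ is flat near $o$. This is a contradiction.

**Step 2: the form of the symmetries.** By Lemma 7, we may work in a chart with $Q=Q_A$, $K(A)$ nowhere zero, and $\mathfrak r'\subset\mathfrak s$. Take it to be the product of a ball $\Omega\subset\mathbb H$ and a ball in $D$.

The curvature determines the distributions $V_y\subset D=\ker dx$, so symmetries preserve them. Each symmetry therefore projects to a conformal field on $\Omega$. By Liouville's theorem, the image of $\mathfrak s$ is a subalgebra
$$\bar{\mathfrak s}\subset\mathfrak{sl}(2,\mathbb H)\cong\mathfrak{so}(5,1).$$

Suppose the projection of a symmetry has zero $1$-jet at some point. By Lemma 1(a,d), subtracting an element of $\mathfrak r$ gives a symmetry with zero $1$-jet. By (F4), the original symmetry lies in $\mathfrak r$.

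So $\mathfrak r$ is the kernel of the projection on the full symmetry algebra of the chart. Also, the isotropy $\mathfrak i$ of $\bar{\mathfrak s}$ at any point of $\Omega$ embeds in $\mathbb R\oplus\mathfrak u(2)$. It follows that $6\le\dim\bar{\mathfrak s}\le9$ and $\dim\mathfrak i\ge2$. By (∗), $\bar{\mathfrak s}$ is transitive on $\Omega$.

The group $SL(2,\mathbb H)$ acts locally by
$$(x,w)\mapsto\big((ax+b)(cx+d)^{-1},\ w(cx+d)^{-1}\big). \tag{10}$$
This action normalises $\mathfrak a$ and commutes with $GL(D)$. It also preserves the class of structures $Q_A$. This is clear for affine maps. For the inversion $\iota(x)=x^{-1}$, the form $dy+A$ pulls back to
$$\big(dy+(\iota^*A)x-yx^{-1}dx\big)x^{-1},$$
while $dx$ and $dz$ pull back to $(-x^{-1}dx)x^{-1}$ and $(dz-zx^{-1}dx)x^{-1}$. Write $\hat X$ for the lift of $X\in\mathfrak{sl}(2,\mathbb H)$ given by (10).

Let $\xi\in\mathfrak s$ project to $X$. It normalises $\mathfrak r$. It also normalises $\mathfrak a$, which is spanned by the elements of $\mathfrak r$ vanishing on some leaf of $D$. So $\xi-\hat X=F\partial_w$ normalises $\mathfrak a$.

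Bracketing with $b\,\partial_w$ gives $(\partial_wF)b=Cb+(C'b)x$, with constant real-linear maps $C,C'$. Bracketing with $ax\,\partial_w$ shows that $C(ax)+C'(ax)x$ has the form $a'x+b'$. Thus $C'=0$ and $C$ is $\mathbb H$-linear:
$$\xi=\hat X+(Cw+f(x))\partial_w,\qquad C\in\mathfrak{gl}(D),\quad CV_y\subset V_y. \tag{11}$$
The map $\xi\mapsto C|_{V_y}$ vanishes on $\mathfrak r$ and induces a homomorphism $\lambda:\bar{\mathfrak s}\to\mathfrak{gl}(V_y)=\mathbb R\oplus\mathfrak{sp}(1)$.

**Step 3: $\bar{\mathfrak s}$ fixes a point of $S^4$.** We exclude the other cases of (F6). A subalgebra of $\mathfrak{so}(5)$ of dimension between $6$ and $9$ is conjugate to $\mathfrak{so}(4)$, which has no open orbit on $S^4$.

Suppose $\bar{\mathfrak s}$ contains a standard $\mathfrak{so}(2,1)$. Then $\lambda$ vanishes on this subalgebra. Off a circle, $S^4$ is conformally the product of the hyperbolic plane and $S^2$, with $\mathfrak{so}(2,1)$ acting on the first factor. So at a generic point of $\Omega$, which we take as origin, its isotropy contains a rotation of a single $2$-plane.

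The linear part of this rotation is $x\mapsto\alpha x-x\delta$, with $\alpha,\delta$ both non-zero and imaginary. By (10) and (11), a lift vanishing at a point above the origin has $\mathfrak e$-component $(\alpha,0,\delta)$. This element acts invertibly on both $U_1$ and $U_2$, contradicting $K(A)\ne0$.

**Step 4: the curvature is constant.** The fixed point lies outside $\Omega$. Use (10) to move it to $\infty$ and to arrange $0\in\Omega$. Then $\bar{\mathfrak s}\subset\mathfrak{co}(4)\ltimes\mathbb R^4$. Let $\mathfrak i$ be the isotropy at $0$.

There is $g\in\exp\mathfrak i$ which is either $-1$ or a similarity of ratio different from $1$. Indeed, if $\mathfrak i\subset\mathfrak u(2)$, then $\mathfrak i$ meets $\mathfrak{su}(2)$ non-trivially. The spectra of $\operatorname{Ad}g$ on $\mathfrak{co}(4)$ and on $\mathbb R^4$ are disjoint. Together with transitivity, this gives
$$\bar{\mathfrak s}=\mathfrak i\ltimes\mathbb R^4,\qquad[\mathfrak i,\mathbb R^4]=\mathbb R^4.$$

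An abelian ideal of a subalgebra of $\mathbb R\oplus\mathfrak{sp}(1)$ is central in that subalgebra. Hence $\lambda(\mathbb R^4)=0$. By (11), after subtracting elements of $\mathfrak r$, every translation lifts to a symmetry $\xi=b\,\partial_x+f(x)\partial_w$.

The form $L_\xi\theta_A$ vanishes on $D$ and has values in $D$. So $L_\xi\theta_A=Y\theta_A$ with $Y$ valued in $\mathfrak h_+$. By naturality,
$$\partial_bK(A)=Y\cdot K(A)=0.$$
Thus $K(A)$ is a constant $\phi$. Since $\dim\mathfrak e_\phi\ge\dim\mathfrak i\ge2$, Lemma 1(c) puts $\phi$ in a single $U_r$.

A map $y\mapsto y+f(x)$, which preserves $\mathfrak r'$, identifies a smaller chart with part of $M_\phi$. Now
$$\mathfrak s(M_\phi)/\mathfrak r'=\mathbb R\oplus(\mathfrak e_\phi\ltimes\mathbb R^4),$$
with the first summand central. Commutators in $\mathfrak s/\mathfrak r'$ therefore give all of $\mathbb R^4$. So $\mathfrak n\subset\mathfrak s$, and Proposition 3 proves Theorem B. ∎

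## 8. Proof of Theorem C

**Excluded values.** By (2) and Proposition 8, a symmetry dimension above $4n^2-8n+20$ lies between $N$ and $N+9$. If it is at least $N+6$, then §7 shows that (5) applies. There are three cases.

- If $\Lambda=0$, in particular if $M$ is simply connected, the dimension is $N+8$ or $N+9$.
- If $\Lambda\ne0$ and $r=1$, then $\mathfrak{sp}(1)_x\subset\mathfrak e_\phi$ kills $\Lambda$. The dimension is at least $N+7$.
- If $\Lambda\ne0$ and $r=2$, then non-zero elements of $\mathbb R\oplus\mathfrak q\subset\mathfrak e_\phi$ act invertibly on $V_y$. The dimension is at most $N+5$.

So $N+6$ never occurs, and $N+7$ does not occur on simply connected manifolds.

**The values $N+5$, $N+7$, $N+8$, $N+9$.** Section 4 realises $N+5$, $N+8$ and $N+9$ on $\mathbb H^n$. For $N+7$, take $M_\phi/\Lambda$ with $0\ne\phi\in U_1$ and $\Lambda$ a full lattice in $V_y$. The annihilator of $\Lambda$ in (5) is then exactly $\mathfrak{sp}(1)_x$.

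**The value $N+4$.** Let $x^0,\dots,x^3$ be the real coordinates of $x$. For a constant form $\alpha$,
$$K(e^{x^0}\alpha)=e^{x^0}(\sigma_1\alpha+\sigma_2\alpha),$$
where $\sigma_r$ is the symbol of $K_r$ at $dx^0$. Both symbols are non-zero by Lemma 2, since all non-zero covectors are equivalent under $GL(V_x)$.

The map $\sigma_1$ is equivariant under $Sp(1)_y$ and the diagonal $Sp(1)$ fixing $dx^0$. Their product acts irreducibly on $U_1$, so $\sigma_1$ is onto. For generic $\alpha$ we therefore have $\mathfrak c_{\sigma_1\alpha}=0$ and $\sigma_2\alpha\ne0$.

For $A=e^{x^0}\alpha$, Lemma 1(a,c) now bounds the symmetry dimension on any connected open set by $N+4$. The bound is attained by $\mathfrak r$ together with
$$\partial_{x^0}+y\partial_y,\qquad\partial_{x^1},\qquad\partial_{x^2},\qquad\partial_{x^3}.$$

**The values $N+k$, $0\le k\le3$.** Let $\chi(x^0,\dots,x^{3-k})$ be smooth, zero near $0$, and equal to $1$ outside a compact subset of $\mathbb R^{4-k}$. Take $A=\chi e^{x^0}\alpha$. Then $\mathfrak r$ and the translations in the last $k$ coordinates of $x$ preserve $(\mathbb H^n,Q_A)$.

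Let $\Omega$ be the component of $\{K(A)\ne0\}$ containing a half-space $x^0\gg0$. Over $\Omega$, every symmetry projects to a conformal field. By the previous example this field is a constant $b$ on the half-space, hence on $\Omega$. If $b=0$, the symmetry lies in $\mathfrak r$.

The local flow preserves the boundary of $\Omega\times D$, so $\partial\Omega$ is invariant under translation by $\mathbb Rb$. But $\partial\Omega=\Sigma\times\mathbb R^k$, with $\Sigma$ compact and non-empty. So $b\in\mathbb R^k$, and the symmetry dimension is $N+k$.

**The value $4n^2-8n+20$.** Use coordinates $(x,x',z',y)\in\mathbb H\times\mathbb H\times\mathbb H^{n-3}\times\mathbb H$, with $x'=u'+jv'$, and the coframe
$$(dx,\ dx',\ dz',\ dy+u\,dv+u'dv'). \tag{12}$$
If this structure were flat, the graph argument of Lemma 2(b) would give
$$u\,dv+u'dv'=df+g\,dx+g'dx'$$
near the origin. Restricting to $x'=0$ would contradict $K(u\,dv)\ne0$.

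The fields $(Cz'+ax+a'x'+b)\partial_{(z',y)}$ give $4n(n-2)$ symmetries. Translations of $(x,x')$ and the group $Sp(2)$ preserve $du\wedge dv+du'\wedge dv'$. After correcting $y$ by a function of $(x,x')$, they give $18$ more symmetries. The dilation with weights $(1,1,0,2)$ and the circle
$$(x,x',z',y)\mapsto(x,x',z',e^{-it}y)\,e^{-it}$$
give two more. So $\dim\mathfrak s\ge4n^2-8n+20$, and the structure is homogeneous.

The isotropy contains $\mathfrak{sp}(2)\ltimes\operatorname{Hom}(\mathbb H^2,\mathbb H^{n-2})$. Every non-zero invariant quaternionic subspace of $V^*$ therefore contains $(\mathbb H^2)^*$. So the isotropy preserves no quaternionic hyperplane, and no point is split or null. By Lemma 5, (7) fails, and the dimension is exactly $4n^2-8n+20$.

All these examples, except the one for $N+7$, live on $\mathbb H^n$. This completes the proof of Theorem C. ∎

**Remark.** Theorem B fails for $n=2,3$. For $n=3$, the structure (12) has at least $32=N+8$ symmetries. For $n=2$, the Wolf space $\mathrm{Gr}_2(\mathbb C^4)$ has at least $15=N+7$. In neither case does the isotropy preserve a quaternionic hyperplane, so neither is locally an $M_\phi$.
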